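\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Extremal surfaces and parallelogram tilings]{Systolically extremal nonpositively curved surfaces are tiled by parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

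\subjclass[2020]{Primary 53C23; Secondary 53C20, 52C20.}

\keywords{systole, extremal metrics, nonpositive curvature, piecewise flat surfaces, parallelogram tilings, algebraicity}

\begin{abstract}
Katz and Sabourau proved that the local infima of the systolic area among nonpositively curved surfaces of genus~$g$ are attained by piecewise flat metrics. We describe the structure of these metrics. Every locally extremal surface is tiled by parallelograms dual to a weighted filling family of systolic loops, all of which avoid the singularities. The sides and angles of the tiles solve an explicit finite system of equations. We deduce that in each genus there are only finitely many local infima, that all of them are algebraic numbers, and that the optimal systolic constant can be computed exactly by an algorithm. We also answer two questions of Katz and Sabourau. The interior of the systolic region of an extremal surface is connected, and the infimum in a fixed conformal class need not be attained by a metric with finitely many singularities.
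\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{systolic area} of a closed non-simply-connected surface~$M$ is
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2},
\]
where $\sys(M)$ is the length of a shortest noncontractible loop. The study of its minimizers in higher genus goes back to Gromov~\cite{Gr83} and Calabi~\cite{Ca}. The model for such a problem is Voronoi's theory of lattices~\cite{Vo}. An extremal lattice is determined by the combinatorics of its shortest vectors. As a result, the Hermite invariant has finitely many local maxima in each dimension, and their values are algebraic and computable. Bavard~\cite{Ba97} developed a parallel theory which covers hyperbolic surfaces. In both cases the space of competing metrics is finite-dimensional. We obtain conclusions of this type for the infinite-dimensional space of all nonpositively curved metrics on a surface.

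\subsection{Statement of the problem}

All surfaces are closed, oriented and of genus $g\geq2$. We use the framework of Katz and Sabourau~\cite{KS}. Thus $\HH_g$ is the space of genus~$g$ surfaces with a Riemannian metric of nonpositive curvature, allowing finitely many conical singularities of angle greater than~$2\pi$. Near a singularity the metric reads $e^{2v}|z|^{2\beta}|dz|^2$, where $\beta>0$ and $v$ is continuous, and smooth for $z\neq0$. The space~$\HH_g$ carries the Lipschitz topology or the Gromov--Hausdorff topology. Our results hold for either choice.

\begin{definition}\label{def:local}
Let $\mathcal U\subseteq\HH_g$ be an open set with $\inf_{\mathcal U}\sigma<\inf_{\partial\mathcal U}\sigma$. The number $\inf_{\mathcal U}\sigma$ is a \emph{local infimum}, and a surface of~$\mathcal U$ attaining it is \emph{locally extremal}. We write $\sigma_{\HH}(g)=\inf_{\HH_g}\sigma$.
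\end{definition}

The closest earlier result is the following existence theorem.

\begin{theorem}[{\cite[Theorem~1.6]{KS}}]\label{theo:KS}
Each local infimum on~$\HH_g$ is attained by a piecewise flat surface.
\end{theorem}

Its proof bounds the number of singularities by $O(g^4\log^2g)$, but gives no equations for the metric or its area. The global minimizer is known in genus two, where $\sigma_{\HH}(2)=3(\sqrt2-1)$; see~\cite{KS06}. The analogous problem has also been solved on the connected sum of three projective planes~\cite{KS15}. Both solutions depend on hyperellipticity. For $g\geq3$ only estimates are available; see~\cite{Ca}, \cite{KS24}, \cite{KS26} and, without curvature assumptions,~\cite{Li}.

\subsection{Main results}

A loop is \emph{regular} if it avoids the conical singularities. Let $Q(g)$ be the largest number of pairwise nonhomotopic essential simple loops in genus~$g$, any two of which meet at most once. Aougab and Gaster~\cite{AG} proved that $Q(g)\leq2016(2g-2)^2+338(2g-2)$.

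\begin{theorem}\label{theo:tiling}
Let $M\in\HH_g$ be locally extremal, with unit systole. There exist pairwise nonhomotopic regular systolic loops $\gamma_1,\dots,\gamma_n$, with $n\leq Q(g)$, and weights $w_1,\dots,w_n>0$ with the following properties.
\begin{enumerate}
\item Any two of the loops cross at most once. The loops cut~$M$ into convex polygonal disks, each containing at most one singularity.
\item Write $i\sim j$ if $\gamma_i$ crosses~$\gamma_j$, and let $\theta_{ij}\in(0,\pi)$ be the angle from $\gamma_i$ to~$\gamma_j$. Then $M$ is tiled edge-to-edge by Euclidean parallelograms, one for each crossing pair $\{i,j\}$, with sides $w_i$,~$w_j$ and angle~$\theta_{ij}$. The tiles involving~$i$ are glued along their sides of length~$w_i$ into a closed strip.
\item For every~$i$,
\begin{equation}\label{eq:closing}
\sum_{j\sim i}w_j\sin\theta_{ij}=1\qquad\text{and}\qquad\sum_{j\sim i}w_j\cos\theta_{ij}=0.
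\end{equation}
In particular, $\sigma(M)=\frac12(w_1+\dots+w_n)$.
\end{enumerate}
\end{theorem}

The angles are determined by the weights and the combinatorics. If the tiles are hinged with fixed side lengths, then $M$ is the unique nonpositively curved position of \emph{largest} area; see Proposition~\ref{prop:hinge}.

\begin{example}
The optimal genus two surface of~\cite{KS06} consists of six regular octagons, each of which splits into six rhombi. Here $n=12$, and each loop crosses six others, twice at each of the angles $\frac\pi4$, $\frac\pi2$, $\frac{3\pi}4$. The weights have a common value~$w$, and \eqref{eq:closing} gives $2w(1+\sqrt2)=1$. Hence $\sigma=6w=3(\sqrt2-1)$.
\end{example}

The tiling reduces the extremal problem to finite algebra.

\begin{theorem}\label{theo:algebraic}
Let $g\geq2$.
\begin{enumerate}
\item The systolic area has only finitely many local infima on~$\HH_g$. All of them, and in particular~$\sigma_{\HH}(g)$, are algebraic numbers.
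\item There is an algorithm which, given~$g$, outputs the algebraic number~$\sigma_{\HH}(g)$ and a surface attaining it.
\item The locally extremal surfaces of unit systole form finitely many path-connected semialgebraic families, on each of which $\sigma$ is constant.
\end{enumerate}
\end{theorem}

The next statement answers the first open problem of~\cite[\S1.3]{KS}.

\begin{corollary}\label{coro:interior}
On a locally extremal surface, the union of the systolic loops has nonempty connected interior.
\end{corollary}

It was also left open in~\cite[\S2.1]{KS} whether the optimal nonpositively curved metric in a given conformal class has finitely many singularities. In general it does not.

\begin{theorem}\label{theo:conformal}
Let $X$ be a genus two conformal class sufficiently close to that of the Bolza curve $y^2=x^5-x$, but distinct from it. Then the infimum of~$\sigma$ over the metrics of~$\HH_2$ in the class~$X$ is not attained.
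\end{theorem}

\subsection{Some open problems}

Two natural questions are not settled here.
\begin{enumerate}
\item We prove that the extremal \emph{values} are finite in number, but not that the extremal \emph{surfaces} are. By Theorem~\ref{theo:algebraic}(3), the second and third problems of~\cite[\S1.3]{KS} are equivalent: there are finitely many locally extremal surfaces up to homothety if and only if none of them has a nontrivial isosystolic deformation. Can such a deformation exist?
\item The algorithm is far too slow to be run, and we obtain no new numerical value. What is $\sigma_{\HH}(3)$?
\end{enumerate}

\section{Strategy}

\subsection{Two multipliers}

Without a curvature condition, extremality is expressed by a measure on the systolic loops which spreads evenly over the surface; see Bavard~\cite{Ba92} and Calabi~\cite{Ca}. This fails in nonpositive curvature, where the systolic loops need not cover the surface. We therefore introduce a second Lagrange multiplier, dual to the inequality $K\leq0$. It is a nonnegative measure~$\Psi$, whose Hessian is the defect of equidistribution. In the language of elasticity, $\Psi$ is an Airy stress function.

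\subsection{Behavior at the singularities}

Spreading out a singularity over a disk of radius~$R$ lengthens the loops through it by an amount of order~$R$, while the area grows by only~$R^2$. Consequently, the loops through the singularities carry no weight, and $\Psi$ vanishes to second order there. After concentrating the weight of each flat cylinder on a single leaf, we obtain a piecewise quadratic function~$\psi\geq0$. This is done in Sections~\ref{sec:mult} and~\ref{sec:potential}.

\subsection{From the potential to the tiling}

The map $x\mapsto\exp_x(-\nabla\psi)$ collapses each complementary polygon of the loops to a point, and opens each crossing into a tile; see Section~\ref{sec:tiling}. The idea comes from the Maxwell--Cremona correspondence, studied on flat tori by Erickson--Lin~\cite{EL} and Lam~\cite{Lam}, and from de~Bruijn's duality between line arrangements and rhombic tilings~\cite{dB}. We control the map by joining it to the identity, as in McCann's displacement interpolation~\cite{Mc}.

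In Section~\ref{sec:exploit} we show that the area is locally constant on the solutions of the resulting equations. Section~\ref{sec:conformal} treats a fixed conformal class.

\section{Regular systolic loops}\label{sec:regular}

We denote by~$\G$ the metric of a surface $M\in\HH_g$, by~$P$ its set of conical singularities, and by~$A$ its area. We set $M^\circ=M\setminus P$. Until the end of Section~\ref{sec:tiling}, we assume that $\sys(M)=1$.

We recall some standard facts; see~\cite[Part~II]{BH} and~\cite[\S4]{KS}. Each homotopy class of paths with fixed endpoints contains a unique geodesic, which minimizes length in that class. A systolic loop is an isometrically embedded circle. There are finitely many homotopy classes of systolic loops. By the flat strip theorem, the systolic loops of a given class either reduce to one loop, or are the leaves of an open flat cylinder $\R/\Z\times(0,a)$ together with its two boundary loops.

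\begin{definition}
The surface~$M$ is \emph{conformally extremal} if $\sigma(M')\geq\sigma(M)$ for every $M'\in\HH_g$ conformal to~$M$ and sufficiently Lipschitz close to it.
\end{definition}

Locally extremal surfaces are conformally extremal. The following observation is made in~\cite[\S2.1]{KS}.

\begin{lemma}\label{lem:flat}
If $M$ is conformally extremal, then $M^\circ$ is flat.
\end{lemma}

\begin{proof}
Only finitely many systolic loops meet the open set $\{K<0\}\subseteq M^\circ$. If this set is nonempty, it contains a closed disk disjoint from all systolic loops. By compactness, the noncontractible loops meeting this disk have length at least $1+\delta$ for some $\delta>0$. A $C^2$-small conformal contraction supported in the disk then reduces the area, while preserving the systole and the sign of the curvature.
\end{proof}

Suppose now that $M^\circ$ is flat, so that $P\neq\emptyset$. A regular systolic loop can be translated to either side. Hence the regular systolic loops are exactly the leaves of the open cylinders above, and each boundary loop of such a cylinder meets~$P$.

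\begin{lemma}\label{lem:once}
Two distinct regular systolic loops meet at most once.
\end{lemma}

\begin{proof}
Their intersections are transverse. If they share two points, then the shorter arcs between these points are distinct geodesics of length at most~$\frac12$. Together they form a noncontractible loop of length at most~$1$. This loop has a corner in~$M^\circ$ and so can be shortened, which is absurd.
\end{proof}

\section{Lagrange multipliers}\label{sec:mult}

In this section $M$ is conformally extremal. We write $\Delta=\dv\nabla$, and $r$ for the distance to~$P$. Let $\SSS$ be the space of unit speed systolic loops $\R/\Z\to M$. It is compact for the uniform topology.

\begin{definition}
A \emph{variation} is a pair $(u,h)$, where $h$ is a smooth symmetric $2$-tensor with compact support in~$M^\circ$, and $u$ is a smooth function on~$M^\circ$ which near each $p\in P$ has the form
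\[
u=a_p-b_p\log r+k_p\,r^2\qquad\text{with }b_p\geq0.
\]
If $M$ is not assumed to be locally extremal, we only allow $h=0$.
\end{definition}

The variations form a convex cone. We associate to each of them the metrics $\G_t=e^{2tu}(\G+2th)$, for small $t\geq0$, and the quantities
\begin{gather*}
\dot A=\int_M(2u+\tr h)\,dA,\qquad
\dot\ell(\gamma)=\int_\gamma\big(u+h(\gamma',\gamma')\big)\,ds,\\
D=\Delta u+\Delta\tr h-\dv\dv h.
\end{gather*}
The function~$D$ equals $4k_p$ near~$p$, so it extends continuously to~$M$.

\begin{lemma}\label{lem:variation}
The function $\dot\ell$ is continuous on~$\SSS$. No variation satisfies both $D>0$ on~$M$ and $\dot\ell>\dot A/(2A)$ on~$\SSS$.
\end{lemma}

\begin{proof}
Let $\dot\ell_m$ be defined as~$\dot\ell$, with $u$ replaced by the continuous function $\min(u,m)$. A systolic loop has length at most $4R$ in any disk of radius~$R$. Thus $\dot\ell_m\to\dot\ell$ uniformly on~$\SSS$ as $m\to\infty$.

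Consider constant speed loops~$\gamma_k$ converging uniformly to $\gamma\in\SSS$, with lengths tending to~$1$. In flat charts, the velocities converge weakly in~$L^2$ and their norms converge, so they converge strongly. Therefore
\begin{equation}\label{eq:conv}
\dot\ell_m(\gamma_k)\to\dot\ell_m(\gamma).
\end{equation}
In particular, $\dot\ell_m$ and $\dot\ell$ are continuous on~$\SSS$.

Assume that $D>0$. The curvature of~$\G_t$ equals $-tD+O(t^2)$, uniformly on the support of~$h$, and equals $-te^{-2tu}D$ elsewhere. The cone angle at~$p$ is multiplied by $1-tb_p$. Hence $\G_t\in\HH_g$ for small~$t$. Reparametrizing a fixed disk $\{r\leq r_0\}$ around~$p$ by $r\mapsto r_0(r/r_0)^{1-tb_p}$ shows that $\G_t\to\G$ in the Lipschitz topology. Thus $\sigma(\G_t)\geq\sigma(\G)$ for small~$t$.

We have $\area(\G_t)=A+t\dot A+o(t)$. Choose a noncontractible loop~$\gamma_t$ whose $\G_t$-length is at most $\sys(\G_t)+t^2$. Since $u$ is bounded below, the $\G$-length of~$\gamma_t$ tends to~$1$. This length is at least~$1$, so
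\[
\sys(\G_t)\geq1+t\,\dot\ell_m(\gamma_t)-C_mt^2.
\]
Every sequence of these loops with $t\to0$ subconverges to an element of~$\SSS$. Applying~\eqref{eq:conv} and letting $m\to\infty$, we obtain
\[
\sys(\G_t)\geq1+t\min_\SSS\dot\ell+o(t).
\]
The inequality $\sigma(\G_t)\geq\sigma(\G)$ now gives $\dot A\geq2A\min_\SSS\dot\ell$.
\end{proof}

A measure~$\mu$ on~$\SSS$ defines tensor-valued measures on~$M^\circ$,
\[
T=\int_\SSS(\gamma'\otimes\gamma')\,\delta_\gamma\,d\mu,\qquad
N=\int_\SSS(\nu_\gamma\otimes\nu_\gamma)\,\delta_\gamma\,d\mu,
\]
where $\delta_\gamma$ is the length measure on~$\gamma$ and $\nu_\gamma$ is a unit normal. The involution $B^*=(\tr B)\,\G-B$ of symmetric tensors fixes~$\G$ and exchanges $T$ and~$N$.

\begin{proposition}\label{prop:mult}
There exist finite nonnegative measures $\mu\neq0$ on~$\SSS$ and $\Psi$ on~$M$, and a constant~$C$, such that for all $p\in P$ and all small~$R$,
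\begin{gather}
\Psi\big(B(p,R)\big)\leq CR^4,\qquad(\tr T)\big(B(p,R)\big)\leq CR^2,\label{eq:decay}\\
\mu\{\gamma\in\SSS\mid d(\gamma,p)\leq R\}\leq CR.\label{eq:near}
\end{gather}
Moreover $\Delta\Psi=2-\tr N$ on~$M^\circ$, in the sense of distributions. If $M$ is locally extremal, we can further require that
\begin{equation}\label{eq:hess}
\Hess\Psi=\G-N\qquad\text{on }M^\circ.
\end{equation}
\end{proposition}

\begin{proof}
The pairs $(\dot\ell-\dot A/(2A),\,D)$ form a convex cone in $C(\SSS\sqcup M)$. By Lemma~\ref{lem:variation}, it is disjoint from the open cone of positive functions. The Hahn--Banach and Riesz theorems provide nonnegative measures $\mu$ and~$\Psi$, not both zero, such that every variation satisfies
\begin{equation}\label{eq:HB}
\int_\SSS\dot\ell\,d\mu+\int_MD\,d\Psi\leq\lambda\dot A,\qquad\text{where }\lambda=\frac{\mu(\SSS)}{2A}.
\end{equation}
Taking $(\pm u,0)$ with $u$ compactly supported in~$M^\circ$ gives $\Delta\Psi=2\lambda-\tr T$.

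Fix a smooth function $\chi\geq0$ on $[0,\infty)$, equal to~$1$ on $[0,1]$ and supported in $[0,2)$. Define $U$ on $(0,\infty)$ by
\[
U'(s)=-\frac1s\int_s^\infty\tau\chi(\tau)\,d\tau,\qquad U(2)=0.
\]
Then $U''+U'/s=\chi$. The function~$U$ is nonincreasing, vanishes for $s\geq2$, and satisfies $U(1)>0$. On $(0,1]$ it has the form $a-b\log s+s^2/4$ with $b>0$. For small~$R$, put $u=R^2U(r/R)$ on $B(p,2R)$ and $u=0$ elsewhere. Then $(u,0)$ is a variation, with $D=\chi(r/R)$ on this disk and $\dot A=O(R^4)$. By~\eqref{eq:HB},
\begin{equation}\label{eq:radial}
U(1)\,R^2\,(\tr T)\big(B(p,R)\big)+\Psi\big(B(p,R)\big)\leq C\lambda R^4.
\end{equation}

If $\mu=0$, then $\Psi$ vanishes near~$P$ and is harmonic on the connected surface~$M^\circ$. Thus $\Psi=0$, a contradiction. We can therefore normalize $\lambda=1$, and \eqref{eq:radial} yields~\eqref{eq:decay}. A systolic loop passing within distance~$R$ of~$p$ has length at least~$R$ in $B(p,2R)$, whence~\eqref{eq:near}.

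If $M$ is locally extremal, the variations $(0,\pm h)$ give $T+(\Hess\Psi)^*=\G$. Applying the involution, we obtain~\eqref{eq:hess}.
\end{proof}

\section{The systolic potential}\label{sec:potential}

In this section and the next one, we only assume that $M^\circ$ is flat and that there are nonnegative measures $\mu\neq0$ and~$\Psi$ satisfying \eqref{eq:decay}, \eqref{eq:near} and~\eqref{eq:hess}. This includes all locally extremal surfaces.

\begin{proposition}\label{prop:potential}
There exist pairwise nonhomotopic regular systolic loops $\gamma_1,\dots,\gamma_n$, with $n\geq1$, weights $w_i>0$, and a continuous function $\psi\geq0$ on~$M$ such that $\psi=\frac12r^2$ near~$P$ and
\begin{equation}\label{eq:psi}
\Hess\psi=\G-\sum_{i=1}^nw_i\,(\nu_i\otimes\nu_i)\,\delta_{\gamma_i}\qquad\text{on }M^\circ,
\end{equation}
where $\nu_i$ is a unit normal to~$\gamma_i$.
\end{proposition}

\begin{proof}
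By~\eqref{eq:near}, $\mu$-almost every loop is regular. Let $C_i=\R/\Z\times(0,a_i)$, for $1\leq i\leq n$, be the cylinders whose leaves have positive measure~$w_i$. The heights of these leaves define a measure~$\mu_i$ of mass~$w_i$ on $(0,a_i)$. Let $y_i$ be its barycenter and $\gamma_i$ the leaf at height~$y_i$. Set
\[
\varphi_i(y)=\frac12\int|y-z|\,d\mu_i(z)-\frac{w_i}2\,|y-y_i|.
\]
By Jensen's inequality, $\varphi_i\geq0$. We have $\varphi_i''=\mu_i-w_i\delta_{y_i}$, and both $\varphi_i$ and $\varphi_i'$ tend to zero at the ends of the interval.

Regard $\varphi_i$ as a function on~$C_i$, extended by zero to~$M$. Integration by parts produces no boundary term. Hence, by~\eqref{eq:hess}, the nonnegative measure $\psi=\Psi+\sum_i\varphi_i\,dA$ satisfies~\eqref{eq:psi}. In a small flat chart it is therefore a function of the form
\begin{equation}\label{eq:local}
\psi(x)=\frac12|x|^2-\sum_i\frac{w_i}2\,d(x,L_i)+\text{an affine function},
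\end{equation}
where the~$L_i$ are the lines carrying the loops which meet the chart.

Both boundary loops of~$C_i$ meet~$P$. By~\eqref{eq:near}, the $\mu_i$-measure of the points within distance~$y$ of the ends of $(0,a_i)$ is $O(y)$. Thus $\varphi_i=O(r^2)$, and \eqref{eq:decay} shows that the integral of~$\psi$ over $B(p,R)$ is $O(R^4)$.

Near $p\in P$ there is no loop~$\gamma_i$, so $\psi-\frac12r^2$ is affine on each convex sector with vertex~$p$. Its $L^1$-norm on the part $\{r\leq R\}$ of the sector is $O(R^4)$. It must therefore vanish.
\end{proof}

A \emph{face} is the metric completion of a component of $M\setminus\bigcup_i\gamma_i$.

\begin{lemma}\label{lem:faces}
Each face is a convex polygonal disk containing at most one singularity. The relations~\eqref{eq:closing} hold.
\end{lemma}

\begin{proof}
A face has piecewise geodesic boundary, with angles less than~$\pi$ at its corners. Its geodesics are therefore local geodesics of~$M$. Along them $\psi''=1$, including at the singularities, since $\psi=\frac12r^2$ there. Hence a face contains no closed geodesic, and so it is a disk. As $\psi$ is nonnegative and strictly convex on the face, it has at most one zero there. Since $\psi$ vanishes on~$P$, the first assertion follows.

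Follow $\nabla\psi$ along one side of~$\gamma_i$, in the positive parallel frame $(\gamma_i',\nu_i)$. Between crossings, its derivative is $(1,0)$. By~\eqref{eq:local}, crossing~$\gamma_j$ makes it jump by $-w_j(\sin\theta_{ij},-\cos\theta_{ij})$. After length~$1$ it returns to its initial value. This gives~\eqref{eq:closing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:interior}]
Since the faces are disks, the graph $\bigcup_i\gamma_i$ is connected and meets every noncontractible loop. Hence the union~$W$ of all regular systolic loops is connected. It is also open and nonempty. The union of all systolic loops is obtained by adding finitely many loops to~$W$. Its interior thus lies between $W$ and~$\overline W$, and is connected.
\end{proof}

\section{The dual tiling}\label{sec:tiling}

For $x\in M^\circ$, let $\partial\psi(x)\subseteq T_xM$ be the superdifferential of~$\psi$. By~\eqref{eq:local}, it is a translate of the Minkowski sum of the segments $[0,w_i\nu_i]$ over the loops passing through~$x$. Thus it is a point if $x$ is inside a face, and a normal segment of length~$w_i$ if $x$ is inside an edge of~$\gamma_i$. If $k\geq2$ loops cross at~$x$, it is a centrally symmetric $2k$-gon~$Z_x$. Put $\partial\psi(p)=\{0\}$ for $p\in P$, and
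\[
\Lambda=\{(x,\xi)\mid x\in M,\ \xi\in\partial\psi(x)\}.
\]
The space~$\Lambda$ is compact and connected. It is made of one copy of each face, one rectangle for each edge, and the polygons~$Z_x$.

\begin{lemma}\label{lem:ray}
Let $(x,\xi)\in\Lambda$ with $x\in M^\circ$. The geodesic $s\mapsto\exp_x(-s\xi)$ avoids~$P$ for $0\leq s<1$, and $\psi(x)\geq\frac12|\xi|^2$.
\end{lemma}

\begin{proof}
We may assume that $\xi\neq0$. Let $f(s)=\psi(\exp_x(-s\xi))$. As long as the geodesic stays in~$M^\circ$, the function $f(s)-\frac12s^2|\xi|^2$ is concave. Since $f'(0^+)\leq-|\xi|^2$, we get
\[
f'(s)\leq-(1-s)\,|\xi|^2.
\]
On the other hand, $\nabla\psi$ tends to zero at~$P$. Hence $P$ is not reached before $s=1$. Integrating gives $0\leq f(1)\leq\psi(x)-\frac12|\xi|^2$.
\end{proof}

We can therefore define, for $0\leq t\leq1$,
\[
\Phi_t\colon\Lambda\to M,\qquad\Phi_t(x,\xi)=\exp_x(-t\xi).
\]

\begin{proposition}\label{prop:homeo}
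For $0<t<1$, the map~$\Phi_t$ is a homeomorphism.
\end{proposition}

\begin{proof}
Near $(p,0)$, with $p\in P$, the map is the homothety of ratio $1-t$. Consider $(x_0,\xi_0)\in\Lambda$ with $x_0\in M^\circ$. By Lemma~\ref{lem:ray}, the map $E=\exp_{x_0}$ is a local isometry on a convex neighborhood of the segment $[0,-t\xi_0]$. Using $E$ as a chart around~$x_0$, we have $\Phi_t(x,\xi)=E(x-t\xi)$ near $(x_0,\xi_0)$.

Extend $\psi$ from this chart to the plane by~\eqref{eq:local}. The function $\frac12|x|^2-t\psi$ is the sum of $\frac{1-t}2|x|^2$ and a convex piecewise affine function. It is strongly convex, and its subgradients at~$x$ are the vectors $x-t\xi$ with $\xi\in\partial\psi(x)$. Hence $(x,\xi)\mapsto x-t\xi$ is a homeomorphism from the graph of~$\partial\psi$ onto the plane. Thus $\Phi_t$ is a local homeomorphism, and so a finite covering of some degree~$d(t)$.

In these charts, $\Phi_t$ scales the faces by $1-t$ and the polygons~$Z_x$ by~$t$. It sends the piece over an edge $e\subseteq\gamma_i$ to a Euclidean rectangle with sides $(1-t)|e|$ and~$tw_i$. Adding up the areas, we obtain
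\[
d(t)\,A=(1-t)^2A+t(1-t)\sum_iw_i+t^2\sum_x\area(Z_x).
\]
The integer~$d(t)$ is therefore continuous in~$t$, and tends to~$1$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tiling}]
Take the loops and weights of Proposition~\ref{prop:potential}. Assertion~(1), the bound on~$n$ and the relations~\eqref{eq:closing} follow from Lemmas~\ref{lem:once} and~\ref{lem:faces}.

Let $\kappa\colon\Lambda\to M_1$ be the quotient map which collapses each face to a point, and each rectangle in the direction of its edge. The surface~$M_1$ is glued from the Euclidean polygons~$Z_x$ along the cell decomposition dual to that of the loops. We give it the induced length metric.

Letting $t\to1$ in the description of~$\Phi_t$ above, we see that $\Phi_1=\overline\Phi\circ\kappa$ for a surjective $1$-Lipschitz map $\overline\Phi\colon M_1\to M$. The same description shows that $\kappa\circ\Phi_t^{-1}$ is $\frac1t$-Lipschitz, that is,
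\[
t\,d_{M_1}(\kappa(a),\kappa(b))\leq d_M(\Phi_t(a),\Phi_t(b))\qquad\text{for all }a,b\in\Lambda.
\]
In the limit, $\overline\Phi$ does not decrease distances. Hence it is an isometry.

A centrally symmetric convex $2k$-gon is tiled edge-to-edge by $\binom k2$ parallelograms, one for each pair of side directions. Those involving a given direction form a chain between the two corresponding sides. Subdividing each~$Z_x$ in this way proves~(2). Finally,
\[
A=\frac12\sum_iw_i\sum_{j\sim i}w_j\sin\theta_{ij}=\frac12\sum_iw_i.\qedhere
\]
\end{proof}

\section{Exploiting the tiling}\label{sec:exploit}

\subsection{Balanced tilings}

A \emph{pattern} is a decomposition of the genus~$g$ surface into quadrilaterals with the following properties. It has $n\leq Q(g)$ strips, each quadrilateral lies in two distinct strips, and two strips share at most one quadrilateral. We write $i\sim j$ when they do share one, and we mark a pair of opposite corners in each quadrilateral. There are finitely many patterns in each genus.

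Given numbers $w_i>0$ and $\alpha_{ij}=\alpha_{ji}\in(0,\pi)$, realize the quadrilateral $\{i,j\}$ as a parallelogram with sides $w_i$,~$w_j$ and angle~$\alpha_{ij}$ at the marked corners. Let $\Theta_v$ be the total angle at a vertex~$v$ of the resulting surface.

\begin{definition}\label{def:balanced}
A \emph{balanced tiling} consists of a pattern, numbers $w_i$ and~$\alpha_{ij}$ as above, and a number $c_v\geq0$ for each vertex, such that
\begin{align}
&\Theta_v\geq2\pi\quad\text{and}\quad c_v\,(\Theta_v-2\pi)=0&&\text{for all }v,\label{eq:B1}\\
&\sum_{j\sim i}w_j\sin\alpha_{ij}=1&&\text{for all }i,\label{eq:B2}\\
&w_iw_j\cos\alpha_{ij}=\sum_{\text{unmarked}}c_v-\sum_{\text{marked}}c_v&&\text{for all }i\sim j.\label{eq:B3}
\end{align}
The last two sums run over the corners of the tile $\{i,j\}$.
\end{definition}

\begin{proposition}\label{prop:balanced}
The tiling constructed in Section~\ref{sec:tiling} is balanced.
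\end{proposition}

\begin{proof}
Consider the function $c(x,\xi)=\psi(x)-\frac12|\xi|^2$ on~$\Lambda$. It is nonnegative by Lemma~\ref{lem:ray}. It is constant on each face, since $\Hess\psi=\G$ there. Hence it has a well-defined value~$c_v$ at every vertex of the tiling, including those interior to the polygons~$Z_x$.

The isometry~$\overline\Phi$ identifies a singularity~$p$ with the vertex $\kappa(p,0)$, where $c=0$. This proves~\eqref{eq:B1}. Relation~\eqref{eq:B2} is contained in~\eqref{eq:closing}. For a parallelogram of~$Z_x$ with vertices $\xi$, $\xi+a$, $\xi+a+b$, $\xi+b$, we have
\[
c(x,\xi+a)+c(x,\xi+b)-c(x,\xi)-c(x,\xi+a+b)=\langle a,b\rangle,
\]
which is~\eqref{eq:B3}.
\end{proof}

The total angles are affine functions of the~$\alpha_{ij}$. By~\eqref{eq:B3}, any change $\delta\alpha$ of the angles satisfies
\begin{equation}\label{eq:parts}
\sum_{\text{tiles}}w_iw_j\cos\alpha_{ij}\;\delta\alpha_{ij}=-\sum_vc_v\,\delta\Theta_v.
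\end{equation}
This yields a variational principle in the spirit of Rivin~\cite{Ri}.

\begin{proposition}\label{prop:hinge}
Among all nonpositively curved tilings with the same pattern and side lengths, a balanced tiling is the unique one of maximal area.
\end{proposition}

\begin{proof}
Let $\alpha'\neq\alpha$ be other angles, with total angles $\Theta'_v\geq2\pi$ and area~$A'$. By the strict concavity of the sine on $(0,\pi)$, together with \eqref{eq:parts} and~\eqref{eq:B1},
\[
A'-A<-\sum_vc_v(\Theta'_v-\Theta_v)=-\sum_vc_v(\Theta'_v-2\pi)\leq0.\qedhere
\]
\end{proof}

From now on, semialgebraic sets are defined over the field of real algebraic numbers. We use the following standard facts; see~\cite{BPR}. A set defined by a first-order formula is semialgebraic. A semialgebraic set has finitely many connected components. Each of them is semialgebraic, contains a point with algebraic coordinates, and is connected by semialgebraic paths, which are smooth except at finitely many points. All these constructions are effective.

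\begin{proposition}\label{prop:values}
The balanced tilings of genus~$g$ form a semialgebraic set. The area is constant on each of its components, and its values are algebraic.
\end{proposition}

\begin{proof}
Fix a pattern, and let $m$ be four times its number of tiles. Use as coordinates the numbers $w_i$, $c_v$, $\cos(\alpha_{ij}/m)$ and $\sin(\alpha_{ij}/m)$. Since $0<\Theta_v/m<\pi$, comparing $\Theta_v$ with~$2\pi$ amounts to comparing $\cos(\Theta_v/m)$ with $\cos(2\pi/m)$. Thus all the conditions of Definition~\ref{def:balanced}, as well as the area, are polynomial with algebraic coefficients.

By~\eqref{eq:B2}, the area of a balanced tiling has the two expressions
\[
A=\sum_{\text{tiles}}w_iw_j\sin\alpha_{ij}=\frac12\sum_iw_i.
\]
Differentiate the first one along a smooth path of balanced tilings. By \eqref{eq:B2} and~\eqref{eq:parts},
\[
\frac{dA}{ds}=\sum_i\frac{dw_i}{ds}-\sum_vc_v\frac{d\Theta_v}{ds}.
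\]
When $c_v>0$, the function~$\Theta_v$ is at its minimum~$2\pi$, so the last sum vanishes. The second expression for~$A$ then gives $dA/ds=2\,dA/ds$. Hence $A$ is constant on each component. Evaluating it at an algebraic point completes the proof.
\end{proof}

\subsection{Testing the systole}

A balanced tiling may have systole less than~$1$. The next lemma lets us discard such tilings by a finite test. A \emph{$k$-gonal loop} is a concatenation of $k$ straight segments, each lying in a single cell.

\begin{lemma}\label{lem:test}
Let a nonpositively curved surface be glued from $F$ convex Euclidean cells of diameter at most~$\frac12$. If its systole is less than~$1$, then it contains a noncontractible $k$-gonal loop of length less than~$1$ with $k\leq2F+1$.
\end{lemma}

\begin{proof}
Take a noncontractible $k$-gonal loop of length less than~$1$, with $k$ minimal. Suppose that $k\geq2F+2$. Then some $F+1$ consecutive segments have total length less than~$\frac12$, and two of them lie in the same cell. Let $\beta$ be the subpath from the beginning of the first of these two segments to the end of the second. Let $\beta'$ be the segment of the cell with the same endpoints.

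If $\beta$ and $\beta'$ are not homotopic, they form a noncontractible loop of length less than~$1$ with at most $F+2<k$ segments. If they are homotopic, then the geodesic~$\beta'$ is no longer than~$\beta$, and substituting it for~$\beta$ reduces~$k$. Both cases contradict minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:algebraic}]
By Theorem~\ref{theo:KS} and Proposition~\ref{prop:balanced}, every local infimum is the area of a balanced tiling. Assertion~(1) thus follows from Proposition~\ref{prop:values}.

Let $\mathcal B$ be the set of balanced tilings of genus~$g$ with systole at least~$1$. Since $w_i\leq2A$, Proposition~\ref{prop:values} gives a computable bound on all side lengths. We can therefore subdivide the tiles, in a fixed way, into parallelograms of diameter at most~$\frac12$. The $k$-gonal loops with $k\leq2F+1$ then fall into finitely many combinatorial types. The type determines the free homotopy class, and contractibility is decidable in a surface group. By Lemma~\ref{lem:test}, the set~$\mathcal B$ is defined by an explicit first-order formula. It is therefore semialgebraic.

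Every element of~$\mathcal B$ satisfies $\area\geq\sigma\geq\sigma_{\HH}(g)$, with equality for the tiling of a global minimizer. Hence $\sigma_{\HH}(g)=\min_{\mathcal B}\area$. Computing an algebraic point in each component of~$\mathcal B$ and comparing their areas proves~(2).

Finally, consider a component of~$\mathcal B$ containing a locally extremal surface~$M$ of unit systole, and let $\mathcal U$ be as in Definition~\ref{def:local}. A path starting at~$M$ in this component is continuous in~$\HH_g$. Along it,
\[
\sigma\leq\area=\sigma(M)<\inf_{\partial\mathcal U}\sigma.
\]
The path thus stays in~$\mathcal U$, where $\sigma\geq\sigma(M)$. Hence the whole component consists of locally extremal surfaces of unit systole. This proves~(3).
\end{proof}

\section{Extremal metrics in a conformal class}\label{sec:conformal}

Conformal variations only control the trace of~\eqref{eq:hess}. The estimates at the singularities nearly recover the rest of the equation.

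\begin{proposition}\label{prop:dichotomy}
Let $M\in\HH_g$ be conformally extremal, with unit systole. Then either $M$ carries a balanced tiling, or it is piecewise flat with all cone angles in~$\pi\Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flat}, $M^\circ$ is flat. Take $\mu$ and $\Psi$ as in Proposition~\ref{prop:mult}, and set
\[
S=\Hess\Psi-\G+N\qquad\text{on }M^\circ.
\]
This distribution is trace-free, so $-S=S^*=(\Hess\Psi)^*-\G+T$. Each term on the right is divergence-free: the first because $M^\circ$ is flat, and the last because systolic loops are geodesics. By Weyl's lemma, $S=\operatorname{Re}(q\,dz^2)$ in flat charts, with $q$ holomorphic.

Let $x$ be at a small distance~$r$ from $p\in P$. The disk $B(x,r/2)$ is Euclidean. Apply the mean value property with a smooth radial kernel supported in this disk, and integrate the Hessian term by parts. We obtain
\[
|q(x)|\leq C\Big(r^{-4}\,\Psi\big(B(p,2r)\big)+1+r^{-2}\,(\tr T)\big(B(p,2r)\big)\Big),
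\]
which is bounded by~\eqref{eq:decay}. Thus $|q|$ is a bounded subharmonic function on~$M^\circ$. It extends subharmonically to the closed surface, and so is constant.

If $q=0$, then \eqref{eq:hess} holds. Sections~\ref{sec:potential} and~\ref{sec:tiling} and Proposition~\ref{prop:balanced} then apply. Otherwise $q$ is a nonzero constant in each flat chart. The linear holonomy then lies in $\{\pm1\}$, so the cone angles are multiples of~$\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:conformal}]
By the main theorem of~\cite{KS06} and the equality case in its proof, $\sigma_{\HH}(2)$ is attained only by the surface made of six regular octagons, up to homothety. It lies in the Bolza class and has $16$ singularities of angle~$\frac{9\pi}4$.

By Gauss--Bonnet, a piecewise flat surface of~$\HH_2$ with cone angles in~$\pi\Z$ has at most four singularities. The piecewise flat surfaces of~$\HH_2$ with at most four singularities, unit systole and bounded area form a compact set~\cite[Proposition~3.7]{KS}. Their systolic areas therefore stay away from~$\sigma_{\HH}(2)$. By Propositions~\ref{prop:values} and~\ref{prop:dichotomy}, there is a $\delta>0$ such that no conformally extremal surface of~$\HH_2$ satisfies
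\[
\sigma_{\HH}(2)<\sigma<\sigma_{\HH}(2)+\delta.
\]

Flat metrics with prescribed cone angles exist in each conformal class, and depend continuously on the class and the cone points; see~\cite{Tr} and the proof of~\cite[Proposition~3.7]{KS}. Hence every class~$X$ close enough to the Bolza class contains a metric of~$\HH_2$ with $\sigma<\sigma_{\HH}(2)+\delta$. A minimizer in~$X$ would be conformally extremal, and would thus satisfy $\sigma=\sigma_{\HH}(2)$. This forces $X$ to be the Bolza class.
\end{proof}

\end{document}
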